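# The operator product expansion converges up to the nearest spectator in Yang–Mills and other massless theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fröb and Holland proved that massless renormalisable Euclidean field theories, including Yang–Mills theory, have an asymptotic operator product expansion (OPE) at every order of perturbation theory. We prove convergence, for any number of composite operators. In a basis of operators that scales homogeneously up to logarithms, the OPE converges whenever a sphere around the expansion point separates the expanded operators from the spectators. This domain and the exponential rate are optimal and independent of the perturbative order. For band-limited spectators the remainder decays like the inverse factorial of the dimension. We also prove convergence of the original Fröb–Holland series, and show that in gauge theories our expansion commutes with the BRST differential term by term.

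## 1. Introduction

The OPE is the expansion

$$\langle O_{A_1}(x_1)\cdots O_{A_s}(x_s)\,\Psi\rangle\sim\sum_B\mathcal C^B_{A_1\dots A_s}(x)\,\langle O_B(0)\,\Psi\rangle ,\tag{1}$$

where $\Psi$ is a product of spectator fields. Write $[B]$ for the dimension of $O_B$, put $r=\max|x_i|$, and let $\mathcal R_D$ be the remainder after the terms with $[B]<D$. Our results hold at an arbitrary fixed order of perturbation theory. We claim nothing about summing over orders.

### Previous results

* Fröb and Holland [FH, Theorem 1], building on [FHH], proved that (1) is an **asymptotic** expansion in general massless renormalisable theories. They left convergence open.
* Hollands and Kopper [HK] proved convergence for two operators in massive $\varphi^4$ theory, with band-limited spectators. Holland and Hollands [HH1] extended this beyond two operators.
* Holland, Hollands and Kopper [HHK] proved convergence for two operators in massless $\varphi^4$ theory, and expected an analogue for Yang–Mills theory. For $n$ smeared spectators of momentum at most $P$, at $L$ loops and renormalisation scale $\mu$, their bound behaves like
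$$\big(K\mu r\max(1,P/\mu)^{n+2L+1}\big)^D/\sqrt{D!}.$$
They also allow test functions whose Fourier transforms decay faster than $e^{-|p|^a}$ with $a>2(n+2L+3)$.
* Associativity of the OPE *coefficients* on the domain given by a separating sphere is due to [HH2]; see also [FH, Theorem 3]. For correlation functions, convergence on that domain is known in unitary conformal theories [M, PRER].

### New results

We prove the following for general massless renormalisable theories and every $s$.

1. If the spectators are arbitrary composite operators at distance at least $R>r$, then $\limsup_D|\mathcal R_D|^{1/D}\le r/R$. The same holds for smeared basic fields with $\hat f(p)=O(e^{-R|p|})$. This is optimal. To our knowledge it is new even for $\varphi^4$ theory.
2. For spectators of total bandwidth $P$, $|\mathcal R_D|\le C_\eta((1+\eta)Pr)^D/D!$ for every $\eta>0$. The constant $Pr$ is optimal.
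3. The series with the original, regulator-dependent coefficients of [FH] also converges, for the heat-kernel regulator. It does so at all distances for band-limited spectators, and for $r<R/K$ in the situation of item 1. For these coefficients we do not prove $K=1$.
4. In Yang–Mills theory, a product of BRST-invariant operators has a convergent expansion in BRST-invariant operators.

### Method

At order $N$ there are at most $N$ interaction vertices, so one of any $N+1$ thin spherical shells is empty. Factorising across the empty shell gives a recursion in the radius. We solve it outwards for dimensions $\ge D$ and inwards for dimensions $<D$. With shells of logarithmic width $\epsilon$, the total loss is $e^{O(N^2\epsilon D)}$, and $\epsilon$ is arbitrary.

The argument borrows from radial quantisation [PRER], from the Gegenbauer expansion of propagators [CKT], and from the Lyapunov–Perron method and Polchinski's treatment of relevant and irrelevant terms [P].

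## 2. Setting and theorems

### 2.1 Fields and functionals

Let $B_\rho\subset\mathbb R^4$ be the open ball of radius $\rho$ around $0$. There are finitely many Bose or Fermi field components $\phi_a$, of dimensions $d_a\in[1,3]\cap\Delta\mathbb Z$, where $1/\Delta\in\mathbb N$. The propagator is

$$\hat{\mathsf C}_{ab}(p)=Q_{ab}(p)/|p|^{2\nu},\qquad\text{homogeneous of degree }d_a+d_b-4,\tag{2}$$

with polynomials $Q_{ab}$, possibly zero, and an integer $\nu\ge1$. Thus $\mathsf C_{ab}(z)$ is homogeneous of degree $-d_a-d_b$, and for $z\ne0$ it is a polynomial divided by a power of $z^2$. This covers scalars, fermions, ghosts, auxiliary fields, antifields, and gauge fields in Feynman gauge ($\nu=1$) or any covariant gauge ($\nu=2$). Products are graded, and we suppress the signs.

Fix $N\ge1$ and work modulo $g^{N+1}$, where $g$ is a formal coupling. We also use finitely many parameters $\xi_i$ with $\xi_i^2=0$. Scalars lie in the finite-dimensional algebra $\mathbb K$ generated by $g$ and the $\xi_i$. The norm of a $\mathbb K$-valued quantity is the sum of the norms of its coefficients.

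A *functional* is a polynomial
$$Y(\phi)=\sum_{n,\mathbf a}\langle Y_{\mathbf a},\phi_{a_1}\otimes\dots\otimes\phi_{a_n}\rangle$$
with graded symmetric distribution kernels. It is *supported in* $U$ if each $n$-leg kernel has compact support in $U^n$. For disjoint supports, $Y\star Y'$ is the sum over all sets of contractions with $\mathsf C$ between $Y$ and $Y'$.

Let $\mathcal P_d$ be the span of the monomials in the $\partial^\alpha\phi_a$ of dimension $d$, and let $\mathcal P=\bigoplus_d\mathcal P_d$. We identify $v\in\mathcal P$ with the functional $v(0)$. Taylor expansion of $\phi$ at $0$ turns a functional into a formal series of elements of the $\mathcal P_d$. For $0<D\in\Delta\mathbb Z$, let $\pi_DY\in\mathcal P_{<D}$ be the part of dimension less than $D$. We write $D!=\Gamma(D+1)$.

Dilations are defined by
$$\phi_{(\tau),a}(z)=\tau^{d_a}\phi_a(\tau z),\qquad(\sigma_\tau Y)(\phi)=Y(\phi_{(\tau)}).$$
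They commute with $\star$, and $\sigma_\tau O(x)=\tau^dO(\tau x)$ for $O\in\mathcal P_d$.

### 2.2 Renormalised products

We use Euclidean Epstein–Glaser products. For nonconstant monomials $O_i$ they have the form

$$T\big(O_1(x_1)\cdots O_n(x_n)\big)=\sum_{O_i'\mid O_i}t_{O_1'\dots O_n'}(x)\,O_1'(x_1)\cdots O_n'(x_n),$$

where the $t$ are distributions on $\mathbb R^{4n}$ and $O_i'$ runs over the monomials dividing $O_i$. Constants factor out of $T$. We require:

* **(T1)** $T$ is graded symmetric, $T(1)=1$ and $T(O(x))=O(x)$.
* **(T2)** Each $t$ is translation invariant and almost homogeneous of degree $\omega=\sum_i(\dim O_i'-\dim O_i)$. This means that $\tau^{-\omega}t(\tau x)$ is a polynomial in $\log\tau$.
* **(T3)** $T(XX')=T(X)\star T(X')$ wherever the points of $X$ differ from those of $X'$.

Such products exist by the standard induction [NST, §§2–5]. By (T3), the lower products determine each $t$ consistently off the total diagonal. An almost homogeneous distribution on $\mathbb R^m\setminus\{0\}$ has an almost homogeneous extension of the same degree to $\mathbb R^m$ ([NST, §4]; see also [HW, Lemma 4.1]). One extends in the difference variables and symmetrises. Fix any such $T$.

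An *insertion* is a finite linear combination of formal products of factors $O(f)=\int fO$, with $f\in C_c^\infty$, and pointlike factors $O(x)$ at distinct points. Then $T(X)$ is a functional supported in the support of $X$, and it is smooth in the points. Indeed, (T3) splits it locally into clusters with at most one pointlike factor each, and a translation-invariant distribution smeared in all variables but one is smooth in the last.

We often use the following consequence of (T2), which we call *scaling*. The product $T^{(\tau)}=\sigma_\tau^{-1}T\sigma_\tau$ again satisfies (T1)–(T3), and on given monomials it is a polynomial in $\log\tau$.

### 2.3 Correlation functions and OPE coefficients

The interaction is any even $V\in g\mathcal P_4$. Choose $\zeta\in C_c^\infty$ equal to $1$ near $0$, and put
$$\zeta_\rho=\zeta(\cdot/\rho),\qquad T_{[\rho]}X=T\big(Xe^{-V(\zeta_\rho)}\big).$$
A *background* is a sum $h=\sum_i\xi_ih_i$ of smooth fields, with $\xi_i$ of the parity of $h_i$, such that
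$$|\partial^\alpha h_{i,a}(z)|\le C_\alpha(1+|z|)^{-d_a-|\alpha|}.$$
Define

$$G(X;h)=\lim_{\rho\to\infty}\frac{(T_{[\rho]}X)(h)}{(T_{[\rho]}1)(h)},\qquad c_{<D}(X)=\lim_{\rho\to\infty}M_{[\rho]}^{-1}\pi_DT_{[\rho]}X .\tag{3}$$

Here $M_{[\rho]}v=\pi_DT_{[\rho]}v$ acts on $\mathcal P_{<D}$. It is invertible because it equals $1+O(g)$.

The vacuum correlation function is $G(X;0)$. For Schwartz functions $f_i$ and $f=\sum\xi_if_i$, the field $h=\mathsf C*f$ is a background, and $G(X;h)=\langle Xe^{\phi(f)}\rangle/\langle e^{\phi(f)}\rangle$. The denominator does not involve $X$. So, as in [FH, HHK], estimates on $G$ are estimates on the OPE with smeared spectators.

For a smooth function $\varphi$, let $\varphi^{[k]}$ be its homogeneous Taylor term of degree $k$ at $0$. Call $\varphi$ *$\rho$-analytic* if $\varphi=\sum_k\varphi^{[k]}$ on $B_\rho$ and
$$[\varphi]_\rho:=\sup_k\sup_{|z|\le\rho}|\varphi^{[k]}(z)|<\infty .$$

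**Theorem 1.** Let $X$ be an insertion supported in $|z|\le r$, where $r>0$.

**(a)** The limits (3) exist and are independent of $\zeta$. We have $c_{<D}(X)=\sum_{d<D}c_d(X)$, with $c_d(X)\in\mathcal P_d$ independent of $D$. Moreover, $\tau^{-d}c_d(\sigma_\tau X)$ is a polynomial in $\log\tau$.

**(b)** Let $R>r$. Let $S$ be an insertion supported in $|z|\ge R$, and let $h$ be a background that is $\rho$-analytic for every $\rho<R$. For every $\theta\in(r/R,1)$ and $\delta>0$ there is a constant $C$ such that, for all $D$ and all $0<\tau\le1$,

$$\Big|G\big((\sigma_\tau X)S;h\big)-\sum_{d<D}G\big(c_d(\sigma_\tau X)S;h\big)\Big|\le C\,\theta^D\tau^{D-\delta}.\tag{4}$$

In particular $G(XS;h)=\sum_dG(c_d(X)S;h)$, and the sum over $d$ converges absolutely.

**(c)** Let $S=1$ and $\tau=1$. Suppose each $\hat h_i$ is integrable and supported in $|p|\le P_i$, and let $P=\sum P_i>0$. For every $\eta>0$, the left side of (4) is at most $C_\eta((1+\eta)Pr)^D/D!$.

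For $X=\prod O_{A_i}(x_i)$, write $c_d(X)=\sum_{[B]=d}\mathcal C^B_{A_1\dots A_s}(x)O_B$. Then (a) gives the scaling bound on the coefficients in [FH, Theorem 1]. For the states in (b), estimate (4) gives both the asymptotic expansion ($\tau\to0$) and convergence ($D\to\infty$).

The hypothesis on $h=\mathsf C*f$ holds if $f$ vanishes on $B_R$, by (7) below. It also holds if $\hat f=O(e^{-R|p|})$, since $[e^{ipz}]_\rho\le e^{\rho|p|}$.

**Optimality.** Take a free scalar, $X=\phi(x)\phi(0)$ and $S=\phi^2(y)$, with $y$ antiparallel to $x$, $|x|=r$ and $|y|=R$. The term of dimension $k+2$ is $2\mathsf C(y)^2(k+1)(-r/R)^k$. So the rate is attained, and the series diverges for $r\ge R$. For $X=\phi(x)$ the OPE is the Taylor series of $h$. Thus some analyticity is necessary. Taking $\hat h_1\ge0$ concentrated near $Px/|x|$ shows that $Pr$ in (c) cannot be lowered.

### 2.4 The theories of Fröb and Holland

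Consider a theory constructed in [FHH, FH], with propagator (2) and any of the renormalisation conditions allowed there. Use the regulator

$$R^\Lambda(p)=e^{-p^2/\Lambda^2}\sum_{j<\nu}\frac{(p^2/\Lambda^2)^j}{j!}.\tag{5}$$

It belongs to the class of [FH, §2] and is the usual Gaussian for $\nu=1$. Setting $\hbar=g^2$ and rescaling $\phi\to g\phi$ converts their expansion in loops and legs into an expansion in $g$.

**Theorem 2.**

**(a)** There are an interaction $V$ and polynomials $\tilde O_A$ with the following properties. For each $D$, the $\tilde O_A$ with $[A]<D$ form a basis of $\mathcal P_{<D}$. At distinct points and non-exceptional momenta, the functional $G^{0,\infty}(\bigotimes_iO_{A_i}(x_i))$ of [FH] equals $G(\prod_i\tilde O_{A_i}(x_i);\,\cdot\,)$. Hence Theorem 1 applies to their correlation functions.

**(b)** Let $X=\prod_i\tilde O_{A_i}(x_i)$ with $x_s=0$, and let $\mathcal C^B_{\rm FH}$ be the coefficients of [FH, Definition 3]. There is a constant $K$, depending only on the theory, $N$ and the $A_i$, such that for $S,h,R$ as in Theorem 1(b) with $Kr<R$,
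$$\Big|G(XS;h)-\sum_{[B]<D}\mathcal C^B_{\rm FH}(x)\,G(\tilde O_BS;h)\Big|\le C\,(Kr/R)^D .$$
In particular, for $S=1$ and band-limited $h$ the series converges at all distances.

Now suppose the theory is a gauge theory with $H^{1,4}_{\mathrm E(4)}(\hat s|\mathrm d)=0$, for instance pure Yang–Mills theory with semisimple gauge algebra. By [FHH], as stated in [FH, §3.3], the renormalisation conditions can be chosen so that

$$\hat s_0\,G(X;\cdot)=G(\hat qX;\cdot)\tag{6}$$

for pointlike products $X$ at distinct points and non-exceptional momenta. Here $\hat s_0$ is the free BRST derivation, which is linear in the fields and raises dimension by one. The quantum BRST differential $\hat q$ acts on $\mathcal P$ through the basis $\tilde O_A$, and on products at distinct points by the Leibniz rule.

**Theorem 3.** For such a theory, $\hat q\,\mathcal P_d\subset\mathcal P_{d+1}$, and
$$\hat q\,c_d(X)=c_{d+1}(\hat qX)$$
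for every pointlike product $X$. If the factors of $X$ are $\hat q$-closed, so is every $c_d(X)$. If $S$ is also a product of closed pointlike operators, each term $G(c_d(X)S;0)$ depends only on the cohomology class of $c_d(X)$.

The Ward identity for the coefficients of [FH] is derived in their §7 under the assumption that an infrared limit commutes with an integral. Theorem 3, which concerns our coefficients at distinct points, needs no such assumption.

## 3. The radial recursion

Constants $C$ may depend on $N,T,V,h$, on a bound for the number of legs, and on the parameters $\epsilon,\delta$ below. **They never depend on $D$, and depend on scale indices only where stated.** Constants $C_D$ may depend on $D$. We write $\langle k\rangle=1+|k|$.

### 3.1 Norms

Put
$$\|Y\|_\rho=\sum_{n,\mathbf a}\ \sum_{\mathbf k\in\mathbb N_0^n}\rho^{-\sum_i(d_{a_i}+k_i)}\sup\big|\langle Y_{\mathbf a},\varphi_1\otimes\dots\otimes\varphi_n\rangle\big| .$$
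The supremum is over homogeneous polynomials $\varphi_i$ of degree $k_i$ that are bounded by $1$ on $B_1$. By Markov's inequality on the ball [K], such a polynomial of degree $k$ satisfies $|\partial^\alpha\varphi(z)|\le k^{2|\alpha|}|z|^{k-|\alpha|}$.

Hence $\|Y\|_\rho$ is finite if $Y$ is supported in $B_\rho$. It is bounded on bounded sets of functionals supported in a fixed compact subset of $B_\rho$. Here a set of functionals is *bounded* if the number of legs is bounded and the kernels form a bounded set of distributions. Markov's inequality also shows that the Taylor series of a $\rho$-analytic function converges in $C^\infty(B_\rho)$.

For real $z,y$ at angle $\vartheta$ and complex $w$,
$$(wz-y)^2=(|y|-w|z|e^{i\vartheta})(|y|-w|z|e^{-i\vartheta}).$$
Cauchy's estimate on $|w|\le1$ therefore shows that $\partial^\alpha\mathsf C(\cdot-y)$ is $\rho$-analytic for $|y|>\rho$, with

$$[\partial^\alpha\mathsf C_{ab}(\cdot-y)]_\rho\le C_{\alpha,\eta}\,|y|^{-d_a-d_b-|\alpha|}\qquad(|y|\ge(1+\eta)\rho).\tag{7}$$

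**Lemma 1.**

(a) The norm is submultiplicative and decreasing in $\rho$, and $\|\sigma_\tau Y\|_{\tau\rho}=\|Y\|_\rho$. For $\rho\le\rho'$,
$$\|(1-\pi_D)Y\|_{\rho'}\le(\rho/\rho')^D\|Y\|_\rho,\qquad\|\pi_DY\|_\rho\le(\rho'/\rho)^{D-\Delta}\|Y\|_{\rho'}.\tag{8}$$

(b) Let $Y$ be supported in $B_\rho$. Inserting a $\rho$-analytic $\varphi$ into a leg of type $a$ gives a functional of norm at most $C\rho^{d_a}[\varphi]_\rho\|Y\|_\rho$.

(c) Let $F$ range over a bounded set of functionals supported in a fixed compact subset of $\{1<|z|<\rho\}$. Then $\|Y\star F\|_\rho\le C\|Y\|_1$ for all $Y$ supported in $B_1$.

*Proof.* Part (a) follows from the definition. For (b), expand $\varphi$ in its Taylor series.

For (c), the kernels of $F$ are bounded by a fixed $C^l$ norm on a region $1+\eta\le|y_i|\le\rho'<\rho$. Take a term of $Y\star F$ with $j$ contractions, and test its free legs with homogeneous polynomials. The contracted legs of $F$ are then tested with the function $\Phi(y_1,\dots,y_j)$ obtained by inserting the $\mathsf C(\cdot-y_i)$ into $Y$. By (b) and (7), the $C^l$ norms of $\Phi$, summed over the degrees of the polynomials on $Y$, are at most $C\|Y\|_1$. Each free leg of $F$ contributes at most $C\sum_k(1+k)^{2l}(\rho'/\rho)^k<\infty$. ∎

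### 3.2 An empty shell

Fix $\epsilon>0$. Put $r_k=e^{k\epsilon}$ and $|Y|_k=\|Y\|_{r_k}$ for $k\in\mathbb Z$. Choose a smooth $\chi$ equal to $1$ for $|z|\le e^{\epsilon/3}$ and to $0$ for $|z|\ge e^{2\epsilon/3}$. Define
$$\chi_k=\chi(\cdot/r_k),\qquad u_k=e^{-V(\chi_k-\chi_{k-1})}-1,\qquad T_kZ=T\big(Ze^{-V(\chi_{k-1})}\big).$$
Then $\chi_{k-1}$ is supported in $B_{r_k}$. The insertion $u_k$ is $O(g)$ and is supported in $r_{k-1}<|z|<r_{k+1}$.

Iterate $e^{-V(\chi_b)}=e^{-V(\chi_{b-1})}(1+u_b)$. A product of $N+1$ factors $u_j$ vanishes, so
$$e^{-V(\chi_b)}=\sum_{m=0}^Ne^{-V(\chi_{b-m-1})}\,u_{b-m+1}\cdots u_b .$$
In the $m$-th term, the sphere of radius $r_{b-m}$ separates the first factor from the others. Let $Z$ be supported in $B_{r_{b-N}}$ and $U$ in $|z|>r_b$. Then (T3) gives

$$T\big(ZUe^{-V(\chi_b)}\big)=\sum_{m=0}^NT_{b-m}Z\star T(u_{b-m+1}\cdots u_bU).\tag{9}$$

Write $Y^h(\phi)=Y(\phi+h)$. This shift commutes with $\star$. If $Z$ is supported in $B_{r_{k_0}}$, then (9) with $U=1$ shows that $y_k=(T_kZ)^h$ satisfies, for $k\ge k_0+N$,

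$$y_{k+1}=y_k+\sum_{m=1}^NA_{k,m}y_{k-m},\qquad A_{k,m}Y:=Y\star T(u_{k-m+1}\cdots u_k)^h.\tag{10}$$

Fix a bound $n_0$ for the number of fields in the given insertion $X$, or $XS$. Let $\mathcal F_k$ be the space of functionals supported in $B_{r_k}$ whose $g^j$ coefficient has at most $n_0+4j$ legs. Put $E_D=\mathcal P_{<D}\cap\mathcal F_k$, which is finite-dimensional and independent of $k$. Since $V$ is $O(g)$ and at most quartic, all our operations respect this restriction. **The number of legs is therefore bounded independently of $D$.**

We use two cases:

* **Case I:** $h=0$ and $D$ is arbitrary.
* **Case II:** $h$ is arbitrary and $D=\Delta$, so that $E_D=\mathbb K$.

For $v\in E_D$ put $J_kv=(T_kv)^h$ and $M_k=\pi_DJ_k$. The sequence $J_kv$ solves (10) for all $k\in\mathbb Z$.

**Lemma 2.** The maps $A_{k,m}:\mathcal F_{k-m}\to\mathcal F_{k+1}$ raise the order in $g$, and

$$|A_{k,m}Y|_{k+1}\le C_0\langle k\rangle^{C_0}|Y|_{k-m}.\tag{11}$$

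In both cases, $J_k$, $M_k$ and $M_k^{-1}$ have norm at most $C_D\langle k\rangle^{C_D}$ with respect to $|\cdot|_k$.

*Proof.* By scaling, $\sigma_{r_k}^{-1}T(u_{k-m+1}\cdots u_k)$ is a polynomial in $k$. Its coefficients are fixed functionals supported in $r_{-m}<|z|<r_1$. The same dilation replaces $h$ by $h_{(r_k)}$, and the $h_{(\tau)}$, $\tau>0$, are bounded in $C^\infty(\mathbb R^4\setminus\{0\})$. So Lemma 1(c) gives (11).

In Case I, the bound on $J_k$ follows from scaling, because $E_D$ is finite-dimensional. In Case II the same argument works for $k\le0$, since the $h_{(\tau)}$ with $\tau\le1$ are bounded in $C^\infty(\mathbb R^4)$. For $k>0$, sum (10), use (11) and the monotonicity of the norms, and induct on the order in $g$.

Finally, $M_k-1$ raises the order in $g$, so $M_k^{-1}=\sum_{j\le N}(1-M_k)^j$. ∎

## 4. An estimate uniform in the dimension

Let $0<\delta\le\Delta/2$, $\gamma=D-\delta$ and $\pi=\pi_D$.

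**Lemma 3.** Let $w_k\in\mathcal F_k$, $k\le b$, satisfy
$$w_{k+1}=w_k+\sum_{m=1}^NA_{k,m}w_{k-m}+s_{k+1}\qquad(k<b),$$
and suppose that $r_k^D|w_k|_k\to0$ as $k\to-\infty$. Then for $k\le b$,
$$r_k^\gamma|w_k|_k\le C\langle k\rangle^Ce^{N(N+1)\epsilon\gamma}\,\Sigma,\qquad\Sigma:=r_b^\gamma|\pi w_b|_b+\sup_{i\le b}r_i^\gamma|s_i|_i .$$

*Proof.* Put $w_i'=w_i-w_{i-1}$. For $a<k\le b$,
$$w_k=(1-\pi)w_a+\sum_{a<i\le k}(1-\pi)w_i'+\pi w_b-\sum_{k<i\le b}\pi w_i' .$$
Apply (8) to each term. The first tends to zero as $a\to-\infty$. Since $D-\gamma=\delta$ and $\gamma-(D-\Delta)\ge\delta$, we obtain

$$r_k^\gamma|w_k|_k\le r_b^\gamma|\pi w_b|_b+\sum_{i\le b}e^{-\epsilon\delta|k-i|}\,r_i^\gamma|w_i'|_i .\tag{12}$$

This holds separately for the coefficient $w^{(j)}$ of each $g^j$. Set
$$\Omega_j=\sup_{k\le b}\ \langle k\rangle^{-jC_0}r_k^\gamma|w_k^{(j)}|_k .$$
The maps $A_{k,m}$ raise the order in $g$, and $r_{k+1}/r_{k-m}\le e^{(N+1)\epsilon}$. Hence (11) gives
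$$r_i^\gamma|w_i'^{(j)}|_i\le\Sigma+C\langle i\rangle^{jC_0}e^{(N+1)\epsilon\gamma}\sum_{l<j}\Omega_l .$$
Insert this in (12), and use $\sum_ie^{-\epsilon\delta|k-i|}\langle i\rangle^{jC_0}\le C\langle k\rangle^{jC_0}$. The result is
$$\Omega_j\le C\Sigma+Ce^{(N+1)\epsilon\gamma}\sum_{l<j}\Omega_l .$$
By induction, $\Omega_j\le Ce^{j(N+1)\epsilon\gamma}\Sigma$ for $j\le N$. ∎

Put $\kappa=e^{N(N+2)\epsilon}$.

**Lemma 4.** In Case I or II, let $y_k\in\mathcal F_k$, $k\ge k_0$, satisfy (10) for $k\ge k_0+N$. Put $|y|=\max_{k_0\le k\le k_0+N}|y_k|_k$. Then there is $v\in E_D$ such that

$$|y_k-J_kv|_k\le C\langle k_0\rangle^C\langle k\rangle^C(\kappa r_{k_0}/r_k)^\gamma\,|y|\qquad(k\ge k_0).\tag{13}$$

*Proof.* Extend $y_k$ by zero for $k<k_0$. For $b\ge k_0$ put $v_b=M_b^{-1}\pi y_b$ and $w_k=y_k-J_kv_b$. Then $\pi w_b=0$.

The sources $s_i$ of $w$ vanish outside $k_0\le i\le k_0+N$, and there $|s_i|_i\le C\langle k_0\rangle^C|y|$ by (11). As $k\to-\infty$, Lemma 2 and (8) give
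$$r_k^D|w_k|_k\le C_D\langle k\rangle^{C_D}r_k^\Delta|v_b|_0\to0 .$$
So Lemma 3 proves (13) with $v=v_b$, for $k_0\le k\le b$.

Next, $M_b(v_b-v_{b+1})=\pi(y_b-J_bv_{b+1})$. For large $b$, the estimate just proved, Lemma 2 and (8) give
$$|v_b-v_{b+1}|_0=O\big(\langle b\rangle^{C_D}r_b^{D-\Delta-\gamma}\big).$$
This is summable, because $D-\Delta-\gamma\le-\Delta/2$. Hence $v_b$ converges to some $v\in E_D$. Let $b\to\infty$ at fixed $k$. ∎

The constants $C_D$ serve only to justify limits at fixed $D$. They do not enter (13).

## 5. Proof of Theorem 1

For $Z$ supported in $B_{r_{b-N}}$, define
$$\mathcal N_b^h(Z)=\max_{0\le m\le N}|(T_{b-m}Z)^h|_{b-m},\qquad\mathcal N_b=\mathcal N_b^0 .$$

**Part (a).** Let $k=k(\rho)$ be the largest integer such that $\zeta_\rho=1$ on $B_{r_{k+1}}$. There is an $l$, independent of $\rho$, with $\operatorname{supp}\zeta_\rho\subset B_{r_{k+l-1}}$. Apply (9) with $b=k$ and $U=e^{-V(\zeta_\rho-\chi_k)}$. Scaling and Lemma 1(c) give, for large $\rho$,

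$$|(T_{[\rho]}Z)^h|_{k+l}\le C\langle k\rangle^C\mathcal N_k^h(Z).\tag{14}$$

*Existence of $G$.* Let $Z$ be supported in $B_{r_{b-N}}$. Lemma 4 in Case II, with $k_0=b-N$ and $\delta=\Delta/2$, gives $v\in\mathbb K$ with

$$|(T_k(Z-v))^h|_k\le C\langle b\rangle^C\langle k\rangle^C(r_b/r_k)^{\Delta/2}\,\mathcal N_b^h(Z)\qquad(k\ge b-N).\tag{15}$$

The scalar $(T_{[\rho]}1)(h)$ equals $1+O(g)$. By (14) and Lemma 2 it is bounded by a power of $\log\rho$, and hence so is its inverse. Now (14) and (15) show that $G(Z;h)$ exists and equals $v$, for every $\zeta$. Evaluating (15) at $k=b$ and $\phi=0$, and dividing by $(T_b1)(h)$, also gives

$$|G(Z;h)|\le C\langle b\rangle^C\mathcal N_b^h(Z).\tag{16}$$

*Existence of $c_{<D}$.* Lemma 4 in Case I gives $v\in E_D$ with

$$|T_k(X-v)|_k=O\big(\langle k\rangle^{C_D}r_k^{-\gamma}\big)\qquad(k\to\infty).\tag{17}$$

As in Lemma 2, $M_{[\rho]}^{-1}$ has norm at most $C_D\langle k\rangle^{C_D}$ for $|\cdot|_{k+l}$. By (14) and (8), every $v\in E_D$ satisfying (17) therefore obeys
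$$\big|M_{[\rho]}^{-1}\pi T_{[\rho]}X-v\big|_0=O\big(\langle k\rangle^{C_D}r_k^{D-\Delta-\gamma}\big)\to0 .$$
So $c_{<D}(X)$ exists and equals $v$. It is thus independent of $\zeta$, while $v$ is independent of $\epsilon$, $\chi$ and $\delta$.

If $D'>D$, then $\pi_Dc_{<D'}(X)$ satisfies (17), by (17) for $D'$ and Lemma 2. It therefore equals $c_{<D}(X)$. This defines the $c_d(X)$.

*Scaling.* The element $\sigma_\tau^{-1}c_{<D}(\sigma_\tau X)$ is given by (3) with $T$ replaced by $T^{(\tau)}$. Before the limit is taken, this is a polynomial in $\log\tau$ whose degree is bounded independently of $\rho$. So the limit is a polynomial too.

For products of smeared operators, (3) exhibits the OPE coefficients as limits of distributions, so they are distributions. They are smooth at distinct points, because the $x$-derivatives of $T_kX$ also solve (10) and the estimates are locally uniform in $x$.

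**Part (b).** Put $Z=\sigma_\tau X-c_{<D}(\sigma_\tau X)$. Choose $k_0$ with $r_{k_0-2}<\tau r\le r_{k_0-1}$. The ratio $\tau/r_{k_0}$ stays in a compact interval, so scaling gives $|y|\le C_X\langle\log\tau\rangle^C$ for $y_k=T_k\sigma_\tau X$. With $\kappa'=\kappa e^{(N+2)\epsilon}$, Lemma 4 yields

$$\mathcal N_b(Z)\le C_X\langle b\rangle^C\langle\log\tau\rangle^C(\kappa'\tau r/r_b)^{D-\delta}\qquad(r_b\ge\kappa'r).\tag{18}$$

Now fix $b$ with $r_b<R\le r_{b+1}$, and $k_1>b$ such that $S$ is supported in $B_{r_{k_1}}$. For $k_1\le k\le k_1+N$, apply (9) with $U=Se^{-V(\chi_{k-1}-\chi_b)}$. Lemma 1(c) gives $\mathcal N^h_{k_1+N}(ZS)\le C\mathcal N_b^h(Z)$. Lemma 1(b) gives $\mathcal N_b^h(Z)\le C\mathcal N_b(Z)$. Together with (16), this proves

$$|G(ZS;h)|\le C\,\mathcal N_b(Z).\tag{19}$$

Estimate (19) holds for every $Z$ supported in $B_{r_{b-N}}$ that obeys our bound on the number of fields. Its constant depends on $S,h,b$, but not on $Z$ or $D$.

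Choose $\epsilon$ so small that $e^\epsilon\kappa'r/R\le\theta$. Then $\kappa'r/r_b\le\theta<1$, so (18) and (19) apply and give
$$|G(ZS;h)|\le C\langle\log\tau\rangle^C(\theta\tau)^{D-\delta}.$$
Since $\delta$ can be taken arbitrarily small, this proves (4).

**Part (c).** Here $[h_{i,a}]_\rho\le Ce^{P_i\rho}$. For all large $b$, (16), Lemma 1(b) and (18) give
$$|G(Z;h)|\le C\,r_b^C\,e^{Pr_b}(\kappa'r/r_b)^D .$$
For large $D$ choose $b$ with $r_b\le D/P<r_{b+1}$. The right side is then at most $CD^C(e^{1+\epsilon}\kappa'Pr/D)^D$. Stirling's formula, with $\epsilon$ small, proves (c). ∎

## 6. Proof of Theorem 2

### 6.1 The infrared cutoff

Put
$$\hat W^\Lambda=\hat{\mathsf C}R^\Lambda,\qquad\mathsf C^\Lambda=\mathsf C-W^\Lambda,\qquad\Gamma_\Lambda=e^{-\frac12\langle\partial_\phi,W^\Lambda\partial_\phi\rangle},\qquad T^\Lambda=\Gamma_\Lambda T .$$
Then $\Gamma_\Lambda(Y\star Y')=\Gamma_\Lambda Y\star_\Lambda\Gamma_\Lambda Y'$, where $\star_\Lambda$ contracts with $\mathsf C^\Lambda$. By (5),

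$$\mathsf C^1(z)=Q(-i\partial)\int_0^1\frac{u^{\nu-1}}{(\nu-1)!}\,\frac{e^{-z^2/4u}}{(4\pi u)^2}\,du .\tag{20}$$

Define connected parts by $T^\Lambda(e^F)=\exp T_c^\Lambda(e^F-1)$.

**Lemma 5.** Fix $\eta>0$. Each coefficient distribution of $T_c^1(O_1(x_1)\cdots O_n(x_n))$ is a finite sum of terms $\Phi(x)\prod_It_I(x_I)$ with the following properties:

* $I$ runs over the blocks of a partition of $\{1,\dots,n\}$.
* Each $t_I$ is a translation-invariant distribution supported where $\operatorname{diam}x_I\le\eta$, and so has finite order.
* $\Phi$ is smooth, and $|\partial^\alpha\Phi|\le C_\alpha e^{-\beta(\operatorname{diam}x)^2}$ for some $\beta>0$.

*Proof.* Take $\psi\in C_c^\infty(B_{\eta/n})$ equal to $1$ near $0$, and expand
$$1=\prod_{i<j}\big(\psi+(1-\psi)\big)(x_i-x_j).$$
In each term, the pairs carrying $\psi$ form a graph. Its components $I$ have diameter at most $\eta$ and are separated from each other by a fixed distance.

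Apply (T3) to these components in the formula for $T_c^1$. This gives a polynomial in the derivatives of the lines $\mathsf C^1(x_i-x_j)$ between components. Its coefficients are sums of tensor products of distributions on the components.

If all lines between a proper union of components and its complement are set to zero, the products factorise and the connected part vanishes. Hence the lines in each surviving monomial connect all the components. Their Gaussian decay, from (20), gives the bound on $\Phi$. ∎

Lemma 5 applies to every $T^{(\tau)}$. By interpolation in $\log\tau$, its constants grow at most like a power of $\langle\log\tau\rangle$. Scaling therefore extends it to every $\Lambda>0$. Pointlike factors are allowed if $\eta$ is smaller than their mutual distances.

Consequently the limits
$$L^\Lambda=-\lim_{n\to\infty}T_c^\Lambda\big(e^{-V(\chi_n)}-1\big),\qquad G^\Lambda X=\lim_{n\to\infty}\frac{T^\Lambda(Xe^{-V(\chi_n)})}{T^\Lambda(e^{-V(\chi_n)})}$$
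exist, where the constant term of $L^\Lambda$ is omitted. Their kernels have Gaussian decay, in the difference variables for $L^\Lambda$. The convergence is locally uniform in $\Lambda$. Differentiating $\Gamma_\Lambda$ and passing to the limit gives the flow equations

$$\begin{aligned}\partial_\Lambda L&=\tfrac12\langle\partial_\phi,\dot{\mathsf C}^\Lambda\partial_\phi\rangle L-\tfrac12\langle\partial_\phi L,\dot{\mathsf C}^\Lambda\partial_\phi L\rangle\quad\text{(modulo constants)},\\ \partial_\Lambda G&=\tfrac12\langle\partial_\phi,\dot{\mathsf C}^\Lambda\partial_\phi\rangle G-\langle\partial_\phi L,\dot{\mathsf C}^\Lambda\partial_\phi G\rangle .\end{aligned}\tag{21}$$

**Lemma 6.** Let $\lambda=\Lambda r_b\ge1$ and $D\le\lambda^2$. For $Z$ supported in $B_{r_{b-N}}$,
$$|\pi_D(G^\Lambda Z)^h|_b\le C\langle b\rangle^Ce^{C\lambda^2}\mathcal N_b^h(Z).$$

*Proof.* Apply $\Gamma_\Lambda$ to (9) with $U_n=e^{-V(\chi_n-\chi_b)}$. This gives
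$$(G^\Lambda Z)^h=\frac{\sum_m\ell_m\big((T_{b-m}Z)^h\big)}{\sum_m\ell_m\big((T_{b-m}1)^h\big)},\qquad\ell_m(Y)=\lim_{n\to\infty}\frac{\Gamma_\Lambda Y\star_\Lambda T^\Lambda(u_{b-m+1}\cdots u_bU_n)^h}{T^\Lambda(U_n)^h}.$$
We show that these limits exist and satisfy

$$|\pi_D\ell_m(Y)|_b\le C\langle b\rangle^Ce^{C\lambda^2}|Y|_{b-m}.\tag{22}$$

This suffices, because $|\pi_D\cdot|_b$ is submultiplicative and the denominator is $1+O(g)$, with norm controlled by (22) and Lemma 2.

Rescale so that $\Lambda=1$. This costs a power of $\langle\log\Lambda\rangle\le C\langle b\rangle\lambda$. Now $Y$ is supported in $B_{\lambda'}$ with $\lambda'=e^{-m\epsilon}\lambda$, and all other vertices lie in $|y|\ge e^{\epsilon/3}\lambda'$.

Expand in connected parts. The factor $T^1(U_n)^h$ cancels, leaving finitely many terms. In each term, every connected factor either contains a vertex of some $u_j$, which lies in $|y|\le e^\epsilon\lambda$, or is joined to $Y$ by a line $\mathsf C^1$. We bound the ingredients in turn.

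*Self-contractions of $Y$.* Write $W^1(z-z')$ as the integral of $\hat W^1(p)e^{ipz}e^{-ipz'}$. By Lemma 1(b), each self-contraction costs at most $C\lambda^6\int|\hat W^1(p)|e^{2\lambda|p|}dp\le Ce^{C\lambda^2}$.

*Lines from $Y$ to a vertex $y$.* We have
$$[\partial^\alpha\mathsf C^1(\cdot-y)]_{\lambda'}\le Ce^{C\lambda^2-|y|^2/16}.$$
For $|y|\le4\lambda$, use $\mathsf C^1=\mathsf C-W^1$, (7) and the Fourier integral for $W^1$. For $|y|\ge4\lambda$, use (20), Cauchy's estimate, and the inequality $\operatorname{Re}(wz-y)^2\ge|y|^2/2$ for $|w|\le1$ and $|z|\le\lambda$.

*Free legs.* In the norm (22), a free leg is tested with a homogeneous polynomial of degree less than $D\le\lambda^2$ that is bounded by $1$ on $B_\lambda$. There are at most $C\lambda^C$ choices of degrees. On $Y$, such a leg costs $C\lambda^3$ by Lemma 1(b). At another vertex $y$, the polynomial and its derivatives up to a fixed order are at most $C\lambda^Ce^{\lambda|y|}$, by Markov's inequality.

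*Cutoff functions and background.* After rescaling, these have uniformly bounded derivatives in $|y|\ge\lambda'$.

Let $\mathbf y$ be the collection of vertices outside $Y$. Every connected factor is tied to the region $|y|\le e^\epsilon\lambda$ in one of the two ways described. So the lines and the functions $\Phi$ of Lemma 5 together supply a factor $Ce^{C\lambda^2-\beta'|\mathbf y|^2}$ with $\beta'>0$. The $t_I$ have finite order and compact support modulo translations. Each term is therefore bounded by
$$C\|Y\|_{\lambda'}\,e^{C\lambda^2}\int e^{C\lambda|\mathbf y|-\beta'|\mathbf y|^2}d\mathbf y\le Ce^{C'\lambda^2}\|Y\|_{\lambda'} .$$
The same majorant gives convergence as $n\to\infty$. This proves (22). ∎

Apply Lemma 6 with $D=\Delta$, $1\le\Lambda r_b<e^\epsilon$ and $Z=X-G(X;h)$. By (15),

$$\lim_{\Lambda\to0}(G^\Lambda X)(h)=G(X;h).\tag{23}$$

### 6.2 Proof of Theorem 2(a)

After removal of the ultraviolet cutoff, [FHH, FH] provide solutions $L^\Lambda_{\rm FH}=O(g)$ and $G^\Lambda_{\rm FH}(\prod O_{A_i}(x_i))$ of (21). These are polynomial at each order in $g$ and have smooth momentum-space kernels. Assign the *weight* $\sum_i d_{a_i}+|\alpha|$ to the momentum derivative $\partial^\alpha$ of the kernel with legs $\mathbf a$. The bounds in [FH, Propositions 7–9] imply:

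* **(F1)** Kernel derivatives of $L^\Lambda$ of weight $>4$ tend to $0$ at fixed momenta as $\Lambda\to\infty$. Those of weight $<4$ tend to $0$ at zero momenta as $\Lambda\to0$.
* **(F2)** Kernel derivatives of $G^\Lambda(O_A(0))$ of weight $>[A]$ tend to $0$ at fixed momenta as $\Lambda\to\infty$.
* **(F3)** At distinct points, the kernels of $G^\Lambda(\prod O_{A_i}(x_i))-\prod G^\Lambda(O_{A_i}(x_i))$ tend to $0$ as $\Lambda\to\infty$.

Their normalisation is $\pi_{[A]+\Delta}G^\mu_{\rm FH}(O_A(0))=O_A$. Their $G^{0,\infty}$ is the limit $\Lambda\to0$, which exists with locally uniform bounds at non-exceptional momenta.

Our functionals also satisfy (F1)–(F3). By scaling, the kernels of $L^\Lambda$ are finite sums
$$\Lambda^{4-\sum_i d_{a_i}}\sum_j(\log\Lambda)^jf_j(p/\Lambda)$$
with smooth $f_j$. The same holds for $G^\Lambda(O(0))$ with $O\in\mathcal P_d$, with $d$ in place of $4$. This gives (F1) and (F2). Each term of the difference in (F3) has a connected factor containing two of the $x_i$. After rescaling, their distance is $\Lambda|x_i-x_j|$, so Lemma 5 gives (F3).

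We now match the two constructions. The derivative (21) of an $n$-leg kernel of order $g^j$ involves only kernels of lower order, and the $(n+2)$-leg kernel of order $g^j$. We induct upwards in $j$ and, for each $j$, downwards in $n$. At each step, the difference between our kernel and theirs is independent of $\Lambda$.

For $L$, (F1) shows that this difference is a polynomial in the momenta of weight exactly $4$. It is thus the kernel of $\int v$ for some $v\in\mathcal P_4$ with $n$ fields. Adding $g^jv$ to $V$ changes $L^\Lambda$ at order $g^j$ by $\int\Gamma_\Lambda v$, which is $\int v$ plus terms with fewer legs. So the difference can be removed. This constructs $V$ with $L^\Lambda=L^\Lambda_{\rm FH}$.

In the same way, (F2) yields $\tilde O_A$ of dimension at most $[A]$ with $G^\Lambda(\tilde O_A(x))=G^\Lambda_{\rm FH}(O_A(x))$. Modulo $g$ we have $\tilde O_A=\Gamma_\mu^{-1}O_A$, which is $O_A$ plus terms of lower dimension. This proves the statement about bases.

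For several insertions, (F3) forces the difference at each step to vanish. Finally, let $\Lambda\to0$ and use (23). ∎

### 6.3 Proof of Theorem 2(b)

Put $v_D=\sum_{[B]<D}\mathcal C^B_{\rm FH}\tilde O_B$. Given the normalisation above, [FH, Definition 3] is equivalent to

$$\pi_DG^\mu(X-v_D)=0 .\tag{24}$$

Modulo $g$, the map $\pi_DG^\mu$ on $\mathcal P_{<D}$ equals $\Gamma_\mu$, and $\Gamma_\mu-1$ lowers the number of legs. So $\pi_DG^\mu$ is invertible both on $\mathcal P_{<D}$ and on $E_D$. Hence $v_D\in E_D$.

Take $\epsilon=1$ and $\gamma=D-\Delta/2$. For large $D$, choose $b$ with $\sqrt D\le\mu r_b<e\sqrt D$. Below, $K$ may increase from line to line, but it is independent of $D,x,R,S,h$.

Lemma 3 with zero sources gives, for $v\in E_D$,

$$|T_kv|_k\le C\langle k\rangle^C(\kappa r_b/r_k)^\gamma\,|M_bv|_b\qquad(k\le b).\tag{25}$$

By (25) and Lemma 6, the operator $H=\pi_DG^\mu M_b^{-1}$ on $E_D$ has norm at most $CK^D$ for $|\cdot|_b$. Modulo $g$ it equals $\Gamma_\mu$. Therefore $(H-1)^{(n_0+4N+1)(N+1)}=0$. This exponent is independent of $D$, so $H^{-1}$ also has norm at most $CK^D$.

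Let $v=v_D-c_{<D}(X)$. By (24), $HM_bv=\pi_DG^\mu(X-c_{<D}(X))$. Lemma 6 and (18) now give
$$|M_bv|_b\le CK^D(r/r_b)^\gamma .$$
Insert this in (25). The powers of $r_b$ cancel, leaving
$$|T_kv|_k\le C\langle k\rangle^CK^D(r/r_k)^\gamma\qquad(k\le b).$$

Fix $b_0$ with $r_{b_0}<R\le r_{b_0+1}$. If $K\ge e\kappa'$, the assumption $Kr<R$ makes (18) applicable at $b_0$. For large $D$ we have $b_0\le b$. Combining the last estimate with (18) gives
$$\mathcal N_{b_0}(X-v_D)\le C(Kr/R)^D .$$
Estimate (19) completes the proof. ∎

## 7. Proof of Theorem 3

We use backgrounds with $\hat h_i\in C_c^\infty$ and non-exceptional momentum supports. Applying $\hat s_0$ to a functional and evaluating it on such a background gives a finite combination of evaluations of the same kind.

On these backgrounds the map $v\mapsto G(v;\cdot)$, $v\in\mathcal P$, is injective. Indeed, at the lowest nonvanishing order in $g$ its kernels are those of $v$. These are polynomials in the momenta, so they cannot all vanish on the non-exceptional set.

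For $v\in\mathcal P_d$, the quantity $\tau^{-d}G(v;h_{(\tau)})$ is $G(v;h)$ computed with $T^{(1/\tau)}$. As in Theorem 1(a), it is a polynomial in $\log\tau$. Since $\hat s_0$ raises dimension by one, (6) shows that $\tau^{-d-1}G(\hat qv;h_{(\tau)})$ is also a polynomial in $\log\tau$. The functions $\tau^{d'}\log^j\tau$ are linearly independent, so injectivity gives $\hat qv\in\mathcal P_{d+1}$. In particular, $\hat q\sigma_\tau X=\tau^{-1}\sigma_\tau\hat qX$.

Apply (4) to both sides of
$$\hat s_0G(\sigma_\tau X;\cdot)=\tau^{-1}G(\sigma_\tau\hat qX;\cdot),$$
and use (6) in each term on the left. We obtain two asymptotic expansions of the same function as $\tau\to0$:
$$\sum_dG\big(\hat q\,c_d(\sigma_\tau X);h\big)\qquad\text{and}\qquad\tau^{-1}\sum_dG\big(c_d(\sigma_\tau\hat qX);h\big).$$
By Theorem 1(a), both are expansions in the functions $\tau^d\log^j\tau$, so they agree term by term. Setting $\tau=1$ and using injectivity gives $\hat qc_d(X)=c_{d+1}(\hat qX)$.

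Finally, if $\hat qS=0$, then (6) gives $G((\hat qv)S;0)=(\hat s_0G(vS;\cdot))(0)$. This vanishes because $\hat s_0$ is linear in the fields. So exact terms do not contribute to the expansion. ∎
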